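# Bures Metrics and Distances for Averaged Tensor Products of Density Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slater computed, for $n\le 7$, the Bures metric along a commuting one-parameter series of averaged $n$-fold tensor products of $2\times2$ density matrices. We treat $d\times d$ density matrices and averages that need not commute. For smooth positive priors, we expand both the Bures metric and the Bures distance through order $n^{-2}$, with remainder $O(n^{-3})$. The leading terms are the Fisher metric and the Hellinger distance of the priors. The $1/n$ correction is a Dirichlet form built from the Bures metric of a single system. It is shared by all monotone metrics, and by all quantum versions of a given operator convex $f$-divergence. These separate at order $n^{-2}$, by a squared Poisson bracket. When the bracket is nonzero, the Umegaki relative entropy lies asymptotically one third of the way from the measured to the Belavkin–Staszewski relative entropy. At averages over induced measures we also diagonalize the metric exactly. This gives Slater's metric element in closed form for every $n$, and shows that its rate of convergence changes at $\beta=1$.

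---

In 1992, Hübner [1] expressed the Bures metric at a density matrix $\omega$, with eigenvalues $\lambda_i$ and eigenvectors $|i\rangle$, as

$$
d_B(\omega,\omega+\mathrm d\omega)^2=\frac12\sum_{i,j}\frac{|\langle i|\mathrm d\omega|j\rangle|^2}{\lambda_i+\lambda_j}. \tag{1}
$$

Slater [2] evaluated (1), for $n=2,\dots,7$, on two kinds of $2^n\times2^n$ matrices. For tensor products $\rho^{\otimes n}$ he found $n$ times the metric of one system, an instance of the now familiar additivity of quantum Fisher information. The second kind were the matrices $\zeta_n(\beta)$ of Krattenthaler and Slater [3], which average $\rho^{\otimes n}$ over the Bloch ball with weight $(1-r^2)^{\beta-1}$. For these he obtained six rational functions $g_{\beta\beta}$. He also used the commutativity of the $\zeta_n(\beta)$ to express the distance between two of them through their eigenvalues.

Later work treated other invariant averages [4] and the asymptotic relative entropy between a tensor product and an average [5]. For two averages that do not commute, the closest results known to us concern mixtures of *pure* coherent states. Charles and Polterovich [6, Sec. 2.3] showed that the fidelity of two such mixtures equals the classical fidelity of their densities up to $O(\hbar^{1/2})$. On projective space, $\hbar$ corresponds to $1/n$. Lewin, Nam and Rougerie [7, Thm. 7.1] bounded the limiting relative entropy of bosonic states from below by that of their de Finetti measures.

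The present note determines the next two orders, for averages of mixed as well as pure states. We then return to the series $\zeta_n(\beta)$ and solve it for all $n$.

Several of the tools are borrowed. The variational description of metrics and divergences goes back to Personick [8] and Kosaki [9]. The decomposition of symmetric observables is the quantum Hoeffding decomposition of Guţă and Butucea [10], recently applied to unbiased estimation in [11]. The quantization we use is of Weyl's type, and the Poisson bracket is the one known from mean-field limits [12].

Fix $d\ge2$, and let $\mathcal D$ be the set of $d\times d$ density matrices. Our reference measure $\mu$ is an induced probability measure [13], labelled by a number $\kappa$.

- For real $\kappa>d-1$, it has density proportional to $(\det\rho)^{\kappa-d}$.
- For $\kappa\in\{1,\dots,d-1\}$, it is the law of $ZZ^\dagger/\operatorname{tr}ZZ^\dagger$, where $Z$ is a $d\times\kappa$ matrix of independent standard complex Gaussians.

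Thus $\kappa=1$ gives the pure states, $\kappa=d$ gives the Hilbert–Schmidt measure, and $d=2$, $\kappa=\beta+1$ gives the weight of [2,3]. We put $N=d\kappa$. Integrals with no measure shown are taken with respect to $\mu$. For a function $u$ on $\mathcal D$, let

$$
\zeta_n(u)=\int u(\rho)\,\rho^{\otimes n}. \tag{2}
$$

A *prior* is a smooth, strictly positive function $p$ on $\mathcal D$ with $\int p=1$. Smoothness includes the boundary. For fixed $n$, all the states $\zeta_n(p)$ have the same support, and inverses are taken there.

Choose a basis $E_j$ of the traceless Hermitian matrices. Use the coordinates $\xi_j=\operatorname{tr}\rho E_j$, write $\partial_j=\partial/\partial\xi_j$, and set $F_j=E_j-\xi_j$. Define a real symmetric matrix $G$ and a real antisymmetric matrix $\Omega$ by

$$
C_{jk}=\operatorname{tr}\rho F_jF_k=G_{jk}-\tfrac i2\Omega_{jk}. \tag{3}
$$

The matrix $4G$ is the inverse of the Bures metric of one system. For the Pauli basis, $G_{jk}=\delta_{jk}-\xi_j\xi_k$ and $\Omega_{jk}=-2\epsilon_{jkl}\xi_l$. With repeated indices summed, we write

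$$
G(x,y)=G_{jk}\,\partial_jx\,\partial_ky,\qquad G(x)=G(x,x),\qquad \{x,y\}=\Omega_{jk}\,\partial_jx\,\partial_ky, \tag{4}
$$

and, for a positive function $w$,

$$
\mathcal L_wx=G_{jk}\partial_j\partial_kx-N\xi_k\partial_kx+G(\log w,x). \tag{5}
$$

Finally, let $\nabla x=(\partial_jx)F_j$ and $\nabla^2x=(\partial_j\partial_kx)F_j\otimes F_k$. For real $x$, put

$$
H(x)=\operatorname{tr}\rho^{\otimes2}(\nabla^2x)^2,\qquad T(x)=\operatorname{Re}\operatorname{tr}\rho^{\otimes2}(\nabla^2x)(\nabla x\otimes\nabla x). \tag{6}
$$

Our first result concerns metrics. Let $L_\omega$ and $R_\omega$ denote left and right multiplication by $\omega$. By Petz's classification [14] and Löwner's theorem, the monotone metrics that agree with (1) on commuting directions are

$$
g_\nu(\omega;\delta)=\frac14\int_0^1\operatorname{tr}\,\delta\,\big(\theta L_\omega+(1-\theta)R_\omega\big)^{-1}\delta\;\mathrm d\nu(\theta), \tag{7}
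$$

where $\nu$ is a probability measure on $[0,1]$, symmetric about $1/2$. Let $c_\nu=\int(2\theta-1)^2\,\mathrm d\nu$. The Bures metric has $\nu$ concentrated at $1/2$, so $c_\nu=0$. The Kubo–Mori metric has $c_\nu=1/3$, and the maximal metric has $c_\nu=1$.

*For every prior $p$, every smooth real $s$ with $\int sp=0$, and every $\nu$,*

$$
\begin{aligned}
4g_\nu\big(\zeta_n(p);\zeta_n(sp)\big)={}&\int p\,s^2-\frac1n\int p\,G(s)\\
&+\frac1{n^2}\int p\Big[(\mathcal L_ps)^2-\tfrac12H(s)+\tfrac{c_\nu}4\{s,\log p\}^2\Big]+O(n^{-3}).
\end{aligned}\tag{8}
$$

For a smooth family of priors $p_t$, take $s=\partial_t\log p_t$. The first term is then the Fisher information of the family. The second links the two series of [2]: the correction for the averages is governed by $4G/n$, the inverse Bures metric of the tensor products.

Our second result concerns states a finite distance apart. Let $f$ be operator convex on $(0,\infty)$, with $f(1)=0$. The classical divergence $\sum_iQ_if(P_i/Q_i)$ has three standard quantum versions [15]. The measured version $D_f^{\rm meas}(\omega\|\sigma)$ is the supremum of the classical divergence over all measurements. The Petz and maximal versions are

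$$
D_f^{\rm Petz}=\operatorname{tr}\sigma^{1/2}f(L_\omega R_\sigma^{-1})\,\sigma^{1/2},\qquad D_f^{\max}=\operatorname{tr}\sigma f(\sigma^{-1/2}\omega\sigma^{-1/2}). \tag{9}
$$

*Let $p,q$ be priors and $h=p/q$. For each of the three versions,*

$$
D_f\big(\zeta_n(p)\|\zeta_n(q)\big)=\int qf(h)-\frac1{2n}\int qf''G(h)+\frac1{n^2}\Big[A_f+\int k_f\,\frac{\{h,q\}^2}{q}\Big]+O(n^{-3}). \tag{10}
$$

*Here the derivatives of $f$ are evaluated at $h$,*

$$
A_f=\int q\Big[\frac{f''}2\Big((\mathcal L_qh)^2-\frac{H(h)}2\Big)+\frac{f'''}3\big(G(h)\,\mathcal L_qh-T(h)\big)-\frac{f''''}{24}G(h)^2\Big], \tag{11}
$$

*and only $k_f$ depends on the version:*

$$
k_f^{\rm meas}=0,\qquad k_f^{\rm Petz}=\frac{3f''+4hf'''+h^2f''''}{24},\qquad k_f^{\max}=\frac{f''}8. \tag{12}
$$

Any quantum extension of the classical divergence that decreases under channels lies between $D_f^{\rm meas}$ and $D_f^{\max}$ [15,16]. So the first two terms of (10) hold, with error $O(n^{-2})$, for every such extension.

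The squared Bures distance $2-2\operatorname{tr}(\omega^{1/2}\sigma\omega^{1/2})^{1/2}$ equals $D_f^{\rm meas}$ for $f(x)=(1-\sqrt x)^2$ [17]. Put $\gamma=\sqrt{pq}$ and $\ell=\log h$. The chain rule gives

$$
\mathcal L_qh=h\big(\mathcal L_\gamma\ell+\tfrac12G(\ell)\big),\quad H(h)=h^2\big(H(\ell)+2T(\ell)+G(\ell)^2\big),\quad T(h)=h^3\big(T(\ell)+G(\ell)^2\big).
$$

On substitution in (11) the terms in $T$ cancel, and (10) becomes

$$
\begin{aligned}
d_B\big(\zeta_n(p),\zeta_n(q)\big)^2={}&\int(\sqrt p-\sqrt q)^2-\frac1{4n}\int\gamma\,G(\ell)\\
&+\frac1{n^2}\int\gamma\Big[\frac{(\mathcal L_\gamma\ell)^2}4-\frac{H(\ell)}8-\frac{G(\ell)^2}{64}\Big]+O(n^{-3}).
\end{aligned}\tag{13}
$$

For $\kappa=1$, this replaces the $O(n^{-1/2})$ remainder of [6] by two explicit terms and a remainder $O(n^{-3})$. (That paper also allows other phase spaces and densities with zeros, which we do not.)

For $f(x)=x\log x$, the Petz and maximal versions are the Umegaki and Belavkin–Staszewski relative entropies. With $I=\int p\,\{\log p,\log q\}^2$, we obtain

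$$
D^{\rm Um}-D^{\rm meas}=\frac{I}{24n^2}+O(n^{-3}),\qquad D^{\rm BS}-D^{\rm meas}=\frac{I}{8n^2}+O(n^{-3}). \tag{14}
$$

The ratio of these gaps tends to $1/3$ whenever $I>0$. For example, the qubit priors $p\propto e^{\xi_3}$ and $q\propto e^{\xi_1}$ give $I=4\int p\,\xi_2^2>0$.

We derive both (8) and (10) from the expansion of one quadratic form. Let $a,b\ge0$ be smooth, with at least one of them strictly positive. Let $w=a+b$, let $s$ be smooth and real, and define

$$
Q_n(a,b;s)=\operatorname{tr}\,\zeta_n(sw)\,\big(L_{\zeta_n(a)}+R_{\zeta_n(b)}\big)^{-1}\zeta_n(sw). \tag{15}
$$

We shall prove that

$$
Q_n=\int ws^2-\frac1n\int w\,G(s)+\frac1{n^2}\int\Big[w(\mathcal L_ws)^2-\frac w2H(s)+\frac{\{s,a-b\}^2}{4w}\Big]+O(n^{-3}). \tag{16}
$$

The implied constant depends only on $d$, $\kappa$, a lower bound for $w$, and bounds on finitely many derivatives of $a$, $b$ and $s$.

For functions $Y(\rho)$ whose values are operators on $(\mathbb C^d)^{\otimes n}$, introduce the Hilbertian seminorm

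$$
\|Y\|^2=\int\operatorname{tr}\rho^{\otimes n}\big(a\,YY^\dagger+b\,Y^\dagger Y\big).
$$

If $X$ does not depend on $\rho$, then

$$
\int ws^2-\|X-s\|^2=2\operatorname{Re}\operatorname{tr}X^\dagger\zeta_n(sw)-\operatorname{tr}X^\dagger\big(\zeta_n(a)X+X\zeta_n(b)\big). \tag{17}
$$

Blocks of $X$ outside the support of $\zeta_n(1)$ cannot increase the right side. Completing the square on the support gives

$$
Q_n=\int ws^2-\min_X\|X-s\|^2. \tag{18}
$$

By convexity, the minimum may be taken over permutation-invariant $X$. We will bound it from below by integration by parts, and from above by an explicit choice of $X$.

To integrate by parts, let $D_k=C_{jk}\partial_j$. This is the derivative in the complex direction $F_k\rho$. We claim that, for smooth $x$,

$$
\int D_kx=N\int\xi_k\,x. \tag{19}
$$

Let $M$ be the measure on positive semidefinite matrices $Y$ given by $(\det Y)^{\kappa-d}\mathrm dY$ if $\kappa>d-1$. For the remaining $\kappa$, let it be the image of Lebesgue measure under $Z\mapsto ZZ^\dagger$. In both cases, $Y\mapsto SYS^\dagger$ multiplies the measure of a set by $|\det S|^{2\kappa}$. In the variables $Y=t\rho$, the measure $M$ is therefore a multiple of $t^{N-1}\mathrm dt\,\mathrm d\mu(\rho)$.

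Integrate $x(SYS^\dagger/\operatorname{tr}SYS^\dagger)\,e^{-\operatorname{tr}Y}$ against $M$, once directly and once after changing variables to $SYS^\dagger$. The result is

$$
\int x\Big(\frac{S\rho S^\dagger}{\operatorname{tr}S\rho S^\dagger}\Big)=|\det S|^{-2\kappa}\int x(\rho)\,\big[\operatorname{tr}S^{-1}\rho\,(S^\dagger)^{-1}\big]^{-N}.
$$

Setting $S=1+zE_k$ and applying the complex derivative $\partial/\partial z$ at $z=0$ gives (19). Thus $D_k$ and its complex conjugate can be integrated by parts with no boundary terms.

For real $x,y$, apply (19) to $y\,\partial_kx$, sum over $k$, and separate real and imaginary parts. Replacing $y$ by $wy$ in the real part gives the first identity below, and the imaginary part gives the second:

$$
\int w\,G(y,x)=-\int w\,y\,\mathcal L_wx,\qquad\int\{y,x\}=0. \tag{20}
$$

Both extend bilinearly to complex functions. Differentiating (3) gives $D_mC_{jl}=\operatorname{tr}\rho F_jF_lF_m$. Write $F_lF_m$ as a scalar plus $t^r_{lm}F_r$, where the $t^r_{lm}$ are polynomials in $\xi$. Then

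$$
C_{jl}C_{km}\,\partial_j\partial_ky=D_mD_ly-t^r_{lm}D_ry. \tag{21}
$$

For $k=1,2$, consider the nonnegative sesquilinear forms

$$
\mathcal E_k(y,x)=\int\operatorname{tr}\rho^{\otimes k}\big[a\,(\nabla^kx)(\nabla^ky)^\dagger+b\,(\nabla^ky)^\dagger(\nabla^kx)\big].
$$

Each can be written as $\mathcal E_k(y,x)=\int w\,\bar y\,K_kx$, where $K_k$ is a differential operator with smooth coefficients. For $k=1$, the integrand is $wG(\bar y,x)+\frac i2(a-b)\{\bar y,x\}$, and (20) gives

$$
K_1x=-\mathcal L_wx+\frac{i}{2w}\{x,a-b\}. \tag{22}
$$

For $k=2$, the derivatives of $\bar y$ occur only in the combination (21) and its conjugate, so (19) removes them. We will not need the form of $K_2$.

We can now bound the minimum in (18) from below. Let $X$ be permutation invariant, and call $x(\rho)=\operatorname{tr}\rho^{\otimes n}X$ its symbol. At a given $\rho$, expand $X$ in tensor products of $1$ and the $F_j$. Comparison with the Taylor expansion of $x$ at $\rho$ gives

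$$
X=x+\frac1n\sum_i(\nabla x)_i+\frac1{n(n-1)}\sum_{i<i'}(\nabla^2x)_{ii'}+X^{\ge3}.
$$

The subscripts label tensor factors, and $X^{\ge3}$ collects the terms with at least three $F$'s. Since $\operatorname{tr}\rho F_j=0$, terms whose $F$'s occupy different sets of factors are orthogonal. Hence

$$
\|X-s\|^2=J_n(x)+\|X^{\ge3}\|^2,\qquad J_n(x)=\int w|x-s|^2+\frac{\mathcal E_1(x,x)}n+\frac{\mathcal E_2(x,x)}{2n(n-1)}. \tag{23}
$$

Put $x_0=s-K_1s/n$. The function

$$
\varepsilon_n=x_0-s+\frac{K_1x_0}n+\frac{K_2x_0}{2n(n-1)}
$$

is uniformly $O(n^{-2})$. For any smooth $y$, expanding $J_n$ and dropping the nonnegative terms $\mathcal E_k(y,y)$ gives

$$
J_n(x_0+y)\ge J_n(x_0)+\int w\big(2\operatorname{Re}\bar y\varepsilon_n+|y|^2\big)\ge J_n(x_0)-\int w|\varepsilon_n|^2.
$$

The minimum in (18) is therefore at least $J_n(x_0)-O(n^{-4})$. Also $\mathcal E_1(K_1s,s)=\int w|K_1s|^2$, so

$$
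J_n(x_0)=\frac1n\int w\,G(s)+\frac1{n^2}\int w\Big[\tfrac12H(s)-|K_1s|^2\Big]+O(n^{-3}). \tag{24}
$$

For the matching upper bound we construct an operator. Given a matrix $A$, write $\hat A=\frac1n\sum_iA_i$. Let $v(\xi)=\int\tilde v(t)e^{it\cdot\xi}\mathrm dt$ be smooth and compactly supported on $\mathbb R^{d^2-1}$. Define

$$
W(v)=\int\tilde v(t)\,e^{i\hat A_t}\,\mathrm dt,\qquad A_t=t_jE_j,\qquad e^{i\hat A_t}=(e^{iA_t/n})^{\otimes n}.
$$

We also allow a constant to be added to $v$, with $W(1)=1$. The operator $W(v)$ is permutation invariant. It is Hermitian for real $v$, and its operator norm is bounded independently of $n$. Put $\Lambda=\frac12G_{jk}\partial_j\partial_k$ and $X\circ Y=\frac12(XY+YX)$. Then

$$
\operatorname{tr}\rho^{\otimes n}W(v)=v+\Lambda v/n+O(n^{-2})\quad\text{in }C^2(\mathcal D), \tag{25}
$$

$$
\|W(v)^{\ge3}\|=O(n^{-3/2}), \tag{26}
$$

$$
W(v)\circ W(v')=W(vv')+O(n^{-2})\quad\text{in operator norm}. \tag{27}
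$$

Since $\tilde v$ decreases rapidly, it suffices to prove these for exponentials, with constants growing polynomially in $|t|$. The resulting bounds involve only the size of the support and finitely many derivatives of $v$ and $v'$.

For (25), let $\chi=\operatorname{tr}\rho\,e^{iA_t/n}$, so that the symbol is $\chi^n$. If $|t|\le n^{1/4}$ and $n$ is large, Taylor's formula gives

$$
n\log\chi=it\cdot\xi-\frac{G_{jk}t_jt_k}{2n}+O(|t|^3/n^2)
$$

in $C^2(\mathcal D)$, and we exponentiate. If $|t|>n^{1/4}$, we use that $\chi$ is affine in $\xi$, with $|\chi|\le1$ and gradient $O(|t|/n)$. Every term of (25) then has $C^2$ norm bounded by a polynomial in $|t|$. Since $1\le|t|^8/n^2$, this is the required bound.

For (26), write $e^{iA_t/n}=\chi+U_0$. Then $\operatorname{tr}\rho U_0=0$, and

$$
\epsilon:=\operatorname{tr}\rho U_0^\dagger U_0=\operatorname{tr}\rho U_0U_0^\dagger=1-|\chi|^2\le\|A_t\|_{\rm op}^2/n^2.
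$$

At each $\rho$, the terms of $(\chi+U_0)^{\otimes n}$ with at least three factors $U_0$ have squared norm

$$
\sum_{k\ge3}\binom nk\epsilon^k(1-\epsilon)^{n-k}\le(n\epsilon)^3\le\|A_t\|_{\rm op}^6/n^3.
$$

For (27), put $P=\hat A_t$ and $P'=\hat A_{t'}$. Their commutator is $O(1/n)$ and their double commutators are $O(1/n^2)$. The unitary $U(\tau)=e^{-i\tau(P+P')}e^{i\tau P}e^{i\tau P'}$ therefore satisfies

$$
\dot U=\big(-\tau[P,P']+O(n^{-2})\big)U,\qquad 0\le\tau\le1.
$$

Hence $e^{iP}e^{iP'}=e^{i(P+P')}(1-\frac12[P,P'])+O(n^{-2})$. Averaging over the two orders cancels the commutator.

Now extend $s$ smoothly with compact support, up to a constant. Let $v_1$ be such an extension of $-K_1s-\Lambda s$, and take

$$
X_0=W(s+v_1/n). \tag{28}
$$

By (25), the symbol of $X_0$ is $x_0+O(n^{-2})$ in $C^2(\mathcal D)$. Since $x_0-s=O(1/n)$, equations (23) and (26) give $\|X_0-s\|^2=J_n(x_0)+O(n^{-3})$. This matches the lower bound. Inserting (22) and (24) into (18) proves (16).

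The construction is stable in a sense needed below. If $X_*$ is a minimizer in (18), then $\|Y-s\|^2=\|X_*-s\|^2+\|Y-X_*\|^2$ for every constant $Y$. In particular $\|X_0-X_*\|=O(n^{-3/2})$. Therefore

$$
\|Y-X_0\|_{\rm op}=O(n^{-2})\quad\Longrightarrow\quad\int ws^2-\|Y-s\|^2=Q_n+O(n^{-3}). \tag{29}
$$

The metric expansion (8) now follows from (16). Take $a=\theta p$ and $b=(1-\theta)p$, and integrate against $\nu$. The remainder is uniform in $\theta$.

For the divergences we use the integral representation of operator convex functions [15,18]. There is a finite positive measure $\nu_f$ on $[0,1]$ such that

$$
f(x)=f'(1)(x-1)+\int_0^1\frac{(x-1)^2}{\theta x+1-\theta}\,\mathrm d\nu_f(\theta). \tag{30}
$$

The linear term contributes nothing to any of the divergences. Put

$$
\varphi_\theta(x)=\frac{x-1}{\theta x+1-\theta},\qquad\eta=\theta h+1-\theta,\qquad w_\theta=q\eta,\qquad s_\theta=\varphi_\theta(h),
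$$

so that $s_\theta w_\theta=p-q$. Because $h$ is bounded away from $0$ and $\infty$, all estimates below are uniform in $\theta\in[0,1]$. Substituting (30) in (9) gives the exact formulas

$$
D_f^{\rm Petz}=\int Q_n\big(\theta p,(1-\theta)q;s_\theta\big)\,\mathrm d\nu_f,\qquad D_f^{\max}=\int Q_n(w_\theta,0;s_\theta)\,\mathrm d\nu_f. \tag{31}
$$

For the measured version we claim that

$$
D_f^{\rm meas}=\int Q_n(w_\theta/2,w_\theta/2;s_\theta)\,\mathrm d\nu_f+O(n^{-3}). \tag{32}
$$

Let a measurement $\{M_i\}$ have outcome probabilities $P_i$ in $\zeta_n(p)$ and $Q_i$ in $\zeta_n(q)$. By (30), its classical divergence is the $\nu_f$-integral of

$$
\sum_i\frac{(P_i-Q_i)^2}{\theta P_i+(1-\theta)Q_i}=\max_{y_i\in\mathbb R}\sum_i\Big[2y_i(P_i-Q_i)-y_i^2\big(\theta P_i+(1-\theta)Q_i\big)\Big]. \tag{33}
$$

The operator $Y=\sum_iy_iM_i$ satisfies $Y^2\le\sum_iy_i^2M_i$, with equality for a projective measurement. By (17) and (18), the expression (33) is at most $Q_n(w_\theta/2,w_\theta/2;s_\theta)$. This proves the upper bound in (32).

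For the lower bound, a single measurement must be nearly optimal for all $\theta$ at once. Such a measurement exists because the $\varphi_\theta$ are fractional linear maps. Indeed,

$$
\varphi_\theta'(h)=\eta^{-2},\qquad\varphi_\theta''(h)=-2\theta\eta^{-3},
$$

and the chain rule gives

$$
\mathcal L_{w_\theta}s_\theta=\eta^{-2}\Big(\mathcal L_qh-\frac\theta\eta G(h)\Big),\qquad\nabla^2s_\theta=\eta^{-2}\Big(\nabla^2h-\frac{2\theta}\eta\nabla h\otimes\nabla h\Big). \tag{34}
$$

Likewise $\Lambda s_\theta=\eta^{-2}\big(\Lambda h-\theta G(h)/\eta\big)$. Subtracting,

$$
\mathcal L_{w_\theta}s_\theta-\Lambda s_\theta=\varphi_\theta'(h)\,(\mathcal L_qh-\Lambda h). \tag{35}
$$

Extend $h$ to a smooth function that is constant outside a compact set and satisfies $h\ge3c$ for some $c>0$. Extend $h_1=\mathcal L_qh-\Lambda h$ with compact support. Put $v=h+h_1/n$ and $X=W(v)$. For large $n$ we have $v\ge2c$, and (27) gives $X-c=W(\sqrt{v-c})^2+O(n^{-2})$. Hence $X\ge c/2$ for large $n$.

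The operator $B=\theta X+1-\theta$ is thus bounded below by a positive constant. By (27),

$$
B\circ\big[W(\varphi_\theta(v))-\varphi_\theta(X)\big]=O(n^{-2}).
$$

The equation $B\circ Y=Y'$ has the solution $Y=\int_0^\infty e^{-tB/2}Y'e^{-tB/2}\,\mathrm dt$, so the bracket is itself $O(n^{-2})$. Taylor expansion of $\varphi_\theta(v)$ then yields

$$
\varphi_\theta(X)=W\big(s_\theta+\varphi_\theta'(h)h_1/n\big)+O(n^{-2}).
$$

By (35) and (22), the operator on the right is the trial operator (28) for $a=b=w_\theta/2$.

Now measure $X$, and in (33) choose $y_i$ to be $\varphi_\theta$ of the $i$-th eigenvalue of $X$. Then $Y=\varphi_\theta(X)$. By (17) and (29), the expression (33) is at least $Q_n(w_\theta/2,w_\theta/2;s_\theta)-O(n^{-3})$. This proves (32).

It remains to insert (16) in (31) and (32). Differentiating (30) gives

$$
\int\eta^{-3}\mathrm d\nu_f=\frac{f''(h)}2,\qquad\int\theta\eta^{-4}\mathrm d\nu_f=-\frac{f'''(h)}6,\qquad\int\theta^2\eta^{-5}\mathrm d\nu_f=\frac{f''''(h)}{24}. \tag{36}
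$$

The first two terms of (10) follow from $w_\theta s_\theta^2=q(h-1)^2/\eta$ and $w_\theta G(s_\theta)=q\eta^{-3}G(h)$. By (34), the quantity $w_\theta\big[(\mathcal L_{w_\theta}s_\theta)^2-\frac12H(s_\theta)\big]$ equals

$$
\frac q{\eta^3}\Big[(\mathcal L_qh)^2-\frac{H(h)}2-\frac{2\theta}\eta\big(G(h)\mathcal L_qh-T(h)\big)-\frac{\theta^2}{\eta^2}G(h)^2\Big],
$$

which integrates to (11).

In the measured, Petz and maximal cases, $a-b$ equals $0$, $q(2\theta h-\eta)$ and $q\eta$, respectively. Since $h$ has zero bracket with any function of $h$, the last term of (16) is $\{h,q\}^2/(4q)$ times

$$
0,\qquad(2\theta h-\eta)^2\eta^{-5},\qquad\eta^{-3},
$$

respectively. With (36) this gives (12), and the proof of (10) is complete.

We turn to the series of [2]. There the score $s$ is $\log\det\rho$ up to a constant, which is singular at the boundary, so (8) does not apply. At the base point $\zeta_n(1)$, however, the metric can be diagonalized exactly. Let $\Pi_k$ be the orthogonal projection in $L^2(\mu)$ onto those polynomials of degree at most $k$ that are orthogonal to all polynomials of lower degree.

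*For all $n$, $d$, $\kappa$ and $\nu$, and every real $s\in L^2(\mu)$ with mean zero,*

$$
4g_\nu\big(\zeta_n(1);\zeta_n(s)\big)=\sum_{k=1}^ne_{n,k}\int(\Pi_ks)^2,\qquad e_{n,k}=\prod_{j=0}^{k-1}\frac{n-j}{n+N+j}. \tag{37}
$$

For pure states, the $e_{n,k}$ are the known eigenvalues of Berezin's transform [19]. The same numbers occur in the beta-binomial model [20], and we borrow the degree-preservation argument used there.

The state $\zeta_n(1)$ commutes with every unitary $U^{\otimes n}$. It therefore commutes with every $\hat A$, with every $\rho^{\otimes n}$, and with $\zeta_n(s)$. The left side of (37) is thus $\int s\,\mathcal Bs$, where $\mathcal Bs$ is the symbol of $\zeta_n(s)\zeta_n(1)^{-1}$. The operator $\mathcal B$ is bounded and self-adjoint, since its kernel $\operatorname{tr}\rho^{\otimes n}\rho'^{\otimes n}\zeta_n(1)^{-1}$ is continuous, real and symmetric.

We have $n\hat E_k\,\rho^{\otimes n}=(n\xi_k+D_k)\rho^{\otimes n}$, so (19) gives

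$$
n\hat E_k\,\zeta_n(u)=\zeta_n\big((n+N)\xi_ku-D_ku\big).
$$

Each $C_{lk}$ is $-\xi_l\xi_k$ plus an affine function. If $u$ is a monomial of degree $j$, the argument on the right is therefore $(n+N+j)\xi_ku$ plus terms of degree at most $j$. Write $(x)_j=x(x+1)\cdots(x+j-1)$. By induction on $j$,

$$
\zeta_n(\xi_{k_1}\cdots\xi_{k_j})=\Big[\frac{n^j}{(n+N)_j}\hat E_{k_1}\cdots\hat E_{k_j}+\text{a combination of shorter products}\Big]\zeta_n(1).
$$

The symbol of $\hat E_{k_1}\cdots\hat E_{k_j}$ is $n^{-j}\,n(n-1)\cdots(n-j+1)\,\xi_{k_1}\cdots\xi_{k_j}$ plus terms of lower degree. So $\mathcal B$ maps a polynomial of degree $j$ to $e_{n,j}$ times itself, plus terms of lower degree. Being self-adjoint, $\mathcal B$ equals $e_{n,j}$ on the range of $\Pi_j$. Polynomials are dense in $L^2(\mu)$ and $e_{n,j}=0$ for $j>n$, so (37) follows.

Now let $d=2$ and $\kappa=\beta+1$, so that $N=2\beta+2$. The variable $y=r^2$ has the beta density $\varpi(y)\propto y^{1/2}(1-y)^{\beta-1}$. The derivative of Slater's matrix with respect to $\beta$ is (2) with $u=s=\log(1-y)-\int\log(1-y)$.

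The Jacobi polynomial

$$
P_m=\varpi^{-1}\frac{\mathrm d^m}{\mathrm dy^m}\big[y^m(1-y)^m\varpi\big]
$$

lies in the range of $\Pi_{2m}$. This is because the rotational average of a polynomial of degree below $2m$ is a polynomial in $y$ of degree below $m$. For $m\ge1$, integrating by parts $m$ times gives

$$
\int sP_m=(-1)^{m+1}\frac{(m-1)!\,(\frac32)_m}{(\beta+\frac32)_m},\qquad\int P_m^2=\frac{m!\,(\beta+m+\frac12)_m(\frac32)_m(\beta)_m}{(\beta+\frac32)_{2m}}.
$$

Put $c_m=(\int sP_m)^2/\int P_m^2$. Then (37) gives the following closed form.

*For every $n\ge2$ and $\beta>0$,*

$$
g_{\beta\beta}=\frac14\sum_{m=1}^{\lfloor n/2\rfloor}c_m\,\frac{n!}{(n-2m)!\,(n+2\beta+2)_{2m}},\qquad c_m=\frac{(m-1)!\,(\frac32)_m\,(\beta+2m+\frac12)}{m\,(\beta)_m\,(\beta+\frac32)_m\,(\beta+m+\frac12)}. \tag{38}
$$

For $n=2$ and $n=3$ the sum has one term. It equals $3/[4\beta(2+\beta)(3+2\beta)^2]$ and $9/[4\beta(3+\beta)(3+2\beta)^2]$, respectively, in agreement with [2]. Every term of (38) increases with $n$ and decreases with $\beta$. The two monotonicity properties seen in [2] for $n\le7$ therefore hold for all $n$.

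The sum of all the $c_m$ is the variance of $\log(1-y)$, namely $\psi'(\beta)-\psi'(\beta+\frac32)$, where $\psi'$ is the trigamma function. This is the limit of $4g_{\beta\beta}$.

*As $n\to\infty$,*

$$
\psi'(\beta)-\psi'(\beta+\tfrac32)-4g_{\beta\beta}\sim
\begin{cases}
\dfrac{6}{(\beta-1)\,n},&\beta>1,\\[2ex]
\dfrac{6\log n}{n},&\beta=1,\\[2ex]
\dfrac{2\sqrt\pi\,4^\beta\,\Gamma(\beta+\frac32)}{\beta\sin\pi\beta}\;n^{-\beta},&0<\beta<1.
\end{cases}\tag{39}
$$

The left side of (39) is $\sum_{m\ge1}c_m(1-e_{n,2m})$. Stirling's formula gives

$$
c_m\sim c_\infty m^{-1-2\beta},\qquad c_\infty=4\,\Gamma(\beta)\Gamma(\beta+\tfrac32)/\sqrt\pi.
$$

The $j$-th factor of $e_{n,k}$ is $1-(2j+N)/(n+N+j)$. Hence

$$
1-e_{n,k}\le\min\{1,\;k(k+N-1)/n\}.
$$

Moreover, $1-e_{n,k}\sim k(k+N-1)/n$ uniformly as $k^2/n\to0$, and $e_{n,k}\to e^{-x^2}$ when $k/\sqrt n\to x$.

For $\beta>1$, dominated convergence shows that $n$ times the sum tends to $\sum_m2m(2m+2\beta+1)c_m$. The summand equals $4(t_m-t_{m+1})/(\beta-1)$, where

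$$
t_m=\frac{(m-1)!\,(\frac32)_m}{(\beta)_{m-1}(\beta+\frac32)_{m-1}}.
$$

Since $t_1=3/2$ and $t_m\to0$, the limit is $6/(\beta-1)$.

For $\beta=1$ we have $c_\infty=3$. The terms with $m>\epsilon\sqrt n$ contribute $O(\epsilon^{-2}/n)$. The others contribute $6n^{-1}\log n$, up to a relative error that vanishes as $n\to\infty$ and then $\epsilon\to0$.

For $\beta<1$, put $m=x\sqrt n$. Then $n^\beta$ times the sum is a Riemann sum, dominated by a multiple of $x^{-1-2\beta}\min\{1,x^2\}$. It converges to

$$
c_\infty\int_0^\infty x^{-1-2\beta}(1-e^{-4x^2})\,\mathrm dx=c_\infty\,\frac{4^\beta\,\Gamma(1-\beta)}{2\beta}.
$$

The reflection formula for $\Gamma$ completes the proof of (39).

The constant $6/(\beta-1)$ equals $\int G(s)=\int4r^2/(1-r^2)$, so the $1/n$ term of (8) remains correct for this series exactly when that integral is finite. For $\beta\le1$, which includes the Hilbert–Schmidt ($\beta=1$) and Bures ($\beta=\frac12$) measures, the convergence is slower. Some regularity at the boundary is therefore necessary in (8).

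We leave open the corresponding boundary corrections to (13) when $p/q$ is singular. We also leave open the analogue of (8) for averages over the *real* density matrices. The directions $F_k\rho$ are not tangent to the complexification of that set, so the integration by parts used here does not carry over.

---

[1] M. Hübner, Phys. Lett. A **163**, 239 (1992).

[2] P. B. Slater, *Bures metrics for certain high-dimensional quantum systems*, quant-ph/9710055.

[3] C. Krattenthaler and P. B. Slater, IEEE Trans. Inf. Theory **46**, 801 (2000); quant-ph/9612043.

[4] P. B. Slater, *Exact eigenanalyses of certain $N^m\times N^m$ density matrices*, quant-ph/9806039.

[5] M. Hayashi, Commun. Math. Phys. **293**, 171 (2010).

[6] L. Charles and L. Polterovich, *Quantum speed limit vs. classical displacement energy*, arXiv:1609.05395.

[7] M. Lewin, P. T. Nam and N. Rougerie, *Derivation of nonlinear Gibbs measures from many-body quantum mechanics*, arXiv:1410.0335.

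[8] S. D. Personick, IEEE Trans. Inf. Theory **17**, 240 (1971).

[9] H. Kosaki, J. Operator Theory **16**, 335 (1986).

[10] M. Guţă and C. Butucea, *Quantum U-statistics*, arXiv:1004.2452.

[11] A. Dasgupta, N. A. Warsi and P. Chatterjee, *Cramér–Rao efficiency and concentration bounds for quantum U-statistics*, arXiv:2609.08745.

[12] K. Landsman, V. Moretti and C. J. F. van de Ven, Rev. Math. Phys. **32**, 2050031 (2020).

[13] K. Życzkowski and H.-J. Sommers, J. Phys. A **34**, 7111 (2001).

[14] D. Petz, Linear Algebra Appl. **244**, 81 (1996).

[15] F. Hiai and M. Mosonyi, Rev. Math. Phys. **29**, 1750023 (2017).

[16] K. Matsumoto, *A new quantum version of $f$-divergence*, arXiv:1311.4722.

[17] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).

[18] A. Lesniewski and M. B. Ruskai, J. Math. Phys. **40**, 5702 (1999).

[19] F. A. Berezin, Commun. Math. Phys. **40**, 153 (1975).

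[20] P. Diaconis, K. Khare and L. Saloff-Coste, Statist. Sci. **23**, 151 (2008).
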